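# THE HAUPTVERMUTUNG FOR MANIFOLDS THAT DO NOT DEFINE THE INTEGERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiota proved that a compact topological manifold whose charts generate o-minimal structures has a unique PL manifold structure. We replace o-minimality by the mere requirement that the integers are not definable, and call such manifolds and maps *weakly tame*. Every weakly tame manifold admits a PL structure. Outside dimension four this structure is canonical, and every weakly tame homeomorphism onto a PL manifold is isotopic to a PL homeomorphism (Theorem 1). The hypothesis cannot be weakened (Theorem 2). For compact 4-manifolds, uniqueness holds exactly up to connected sum with an invertible sphere (Theorem 3).

## 1. Introduction

For $X\subset\mathbb R^m$, consider the sets definable, with parameters, in $(\mathbb R,+,\cdot,X)$. They arise from $X$ and the semialgebraic sets by finitely many Boolean operations, products and projections. Following Shiota [S2], $X$ is *tame* if this structure is o-minimal. We call $X$ *weakly tame* if $\mathbb Z$ is not among these sets. A map is weakly tame if its graph is. A *weakly tame manifold* is a topological manifold $M\subset\mathbb R^m$ with an atlas of weakly tame charts. As in [S2], different charts may generate different structures.

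Manifolds have no boundary unless this is stated. A PL manifold is realized as a Euclidean polyhedron, not necessarily compact.

Tame sets are weakly tame. So are $2^{\mathbb Z}$ [D], a logarithmic spiral and the graph of $x\sin\log|x|$ [M2], and certain Cantor sets [F-K-M-S]. Thus a compact weakly tame set need not be triangulable.

Theorem 1 of [S2] says that a compact tame manifold is tamely homeomorphic to a PL manifold, which is unique up to PL homeomorphism. It rests on the o-minimal Hauptvermutung [S1], whose subanalytic case is due to Shiota and Yokoi [S-Y]. We prove the following.

**Theorem 1.** *A weakly tame manifold $M$ admits a PL structure. If $\dim M\ne4$, it has a canonical one, up to isotopy, and for this structure every weakly tame homeomorphism from $M$ onto a PL manifold is isotopic to a PL homeomorphism. In particular, if $\dim M\neq 4$, any two PL manifolds weakly tamely homeomorphic to $M$ are PL homeomorphic.*

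Now fix an expansion $\mathfrak R$ of the real field. A *definable manifold* is a definable set that is a topological manifold with definable charts. The next theorem determines all $\mathfrak R$ for which existence and uniqueness hold.

**Theorem 2.** *For each $n\ge5$ the following are equivalent.*

(a) *$\mathfrak R$ does not define $\mathbb Z$.*

(b) *Every compact definable $n$-manifold admits a PL structure.*

(c) *Definably homeomorphic compact PL $n$-manifolds are PL homeomorphic.*

*Under* (a)*, every definable homeomorphism between definable $n$-manifolds is isotopic to a PL homeomorphism of their canonical structures.*

A set is *locally definable* if each of its points has a definable neighborhood in the set. A map is locally definable if its graph is. A compact oriented PL 4-manifold $S$ is an *invertible sphere* if $S\#S'\cong S^4$ for some $S'$, where $\cong$ means PL homeomorphic. The 4-dimensional Schoenflies conjecture is equivalent to the assertion that every invertible sphere is $S^4$.

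**Theorem 3.** *Let $N_1,N_2$ be connected PL 4-manifolds.*

(i) *If they are compact, they are weakly tamely homeomorphic if and only if $N_2\cong N_1\#S$ for an invertible sphere $S$.*

(ii) *If they are noncompact, and some homeomorphism between them is locally definable in an expansion that does not define $\mathbb Z$, then $N_1\cong N_2$.*

So the weakly tame Hauptvermutung for compact 4-manifolds is equivalent to the Schoenflies conjecture. Theorem 1 also shows that every atlas of Freedman's $E_8$-manifold contains a chart that defines the integers.

Some parts of [S2] are not extended here. We work over $\mathbb R$ only. We do not prove that the homeomorphism from $M$ to a PL manifold can itself be chosen weakly tame, and we leave this open. The compactification of noncompact tame manifolds has no analogue, since the complement of $(2^{\mathbb Z}\cup\{0\})\times\{0\}$ in the plane has infinitely generated homology.

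The proofs in [S1, S2] triangulate sets and functions, which is impossible here. Instead we construct many uniquely integrable vector fields tangent to a weakly tame set (Theorem 4). It follows that a generic linear map $M\to\mathbb R^{n-3}$ is a topological submersion outside a set of codimension four. Its fibers are 3-manifolds, which have essentially unique PL structures, and these determine the structure of $M$.

Tangent Lipschitz vector fields go back to Mostowski [Mo]; see [H-Y] for polynomially bounded o-minimal structures. Our construction combines the theorems of Hieronymi–Miller [H-M] and Hieronymi–Walsberg [H-W] with the finiteness principle for Lipschitz selections of Shvartsman and Fefferman–Shvartsman [F-S]. Lipschitz selections in o-minimal structures were studied in [P-R].

## 2. Definitions and facts quoted from the literature

From now on $\mathfrak R$ does not define $\mathbb Z$, unless we say otherwise. We write $\dim$ for topological dimension and $\dim_H$ for Hausdorff dimension.

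**Fact 2.1** ([H-M], Theorem A). *Let $E$ be a continuous definable image of a locally closed definable set. Then its topological, Hausdorff and Assouad dimensions all equal the largest $j$ such that a coordinate projection of $E$ to $\mathbb R^j$ has interior.*

Hence $\dim=\dim_H$ on locally closed, locally definable sets. If $E$ as above has no interior, then it is *porous* [L]: for some $c>0$, every ball of radius $r$ contains a ball of radius $cr$ that misses $E$.

**Fact 2.2** ([H-W], Theorem B). *A continuous definable map on an open set is of class $C^2$ on a dense open definable subset.*

**Fact 2.3.** *Countably many closed definable sets are all definable in one expansion that does not define $\mathbb Z$ but defines an infinite closed discrete subset of $\mathbb R$.*

Indeed, if the structure generated by the given sets defines no such subset, it is o-minimal ([M-S]; see [H-M], §2). Its language is countable, so one can add a fast sequence without defining $\mathbb Z$ [F-M].

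**Fact 2.4** ([F-S], Theorem 1.1). *Assign a nonempty compact convex set $F(x)\subset\mathbb R^a$ to each point $x$ of a metric space. If $F$ has a $C$-Lipschitz selection on every set of at most $2^a$ points, then it has a Lipschitz selection on the whole space.*

*Definition.* For a topological microbundle $\xi$ over a manifold $B$, let $\operatorname{Lift}(\xi)$ be the set of vertical homotopy classes of lifts to $BPL$ of its stable classifying map $B\to BTop$. The tangent microbundle of $M$ is denoted by $\tau M$.

**Fact 2.5** ([K-S], Essays I and IV). *If $\dim M\ge5$, the isotopy classes of PL structures on $M$ correspond naturally and bijectively to $\operatorname{Lift}(\tau M)$. Moreover $Top/PL\simeq K(\mathbb Z/2,3)$.*

Thus two lifts differ by a class in $H^3(B;\mathbb Z/2)$. The only obstruction to extending a lift from an open set $B'$ is a natural class in $H^4(B,B';\mathbb Z/2)$.

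*Definition.* A topological (PL) *submersion* is a map that is, locally in its source, topologically (PL) equivalent over the target to a product projection with manifold fiber.

**Fact 2.6** ([K-S], Essay II, §§1–2, and Essay V, §§1, 2, 5).

(i) *Manifolds of dimension at most three have PL structures, unique up to isotopy* (Moise). *The map $PL_3\to Top_3$ is a homotopy equivalence.*

(ii) *For a topological 3-manifold $F$, let $\mathcal S(F)$ be the simplicial set of PL structures on $F\times\Delta^i$ for which the projection to $\Delta^i$ is a PL submersion. Each such projection is a PL bundle. The Kan complex $\mathcal S(F)$ is contractible, and $\mathcal S(F)\to\mathcal S(O)$ is a Kan fibration for open $O\subset F$.*

(iii) *A proper PL submersion, whose fibers may have boundary and any dimension, is a PL bundle.*

**Fact 2.7** ([E], [Hu], and [Fe], 2.10.25).

(i) *If a continuous map $A\to B$ of $\sigma$-compact metric spaces has fibers of dimension at most $s$, then $\dim A\le\dim B+s$.*

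(ii) *$\dim(F\times\mathbb R^j)=\dim F+j$ for nonempty locally compact $F\subset\mathbb R^d$.*

(iii) *If $S\subset\mathbb R^a\times\mathbb R^b$ and $\dim_HS\le b+s$ with $s\ge0$, then almost every fiber of $S$ over $\mathbb R^b$ has $\dim_H\le s$.*

*Definition.* An *Osgood modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$, $\omega(r)\ge r$, the ratio $\omega(r)/r$ is nonincreasing, and $\int_0^1dr/\omega(r)=\infty$. Then $\omega(|x-y|)$ is a metric. A map is *$\omega$-Lipschitz* if it is Lipschitz for this metric on its source. By the theorems of Peano and Osgood, a locally $\omega$-Lipschitz vector field has a unique continuous local flow.

*Definition and fact.* Fix $\omega$ and a finite family $\mathcal A$ of closed subsets of an open set in $\mathbb R^d$. A vector $v$ is a *normal* of $A\in\mathcal A$ at $x\in A$ if $\operatorname{dist}(x+sv,A)=s|v|$ for some $s>0$. A vector field $\xi$ on an open subset is *admissible* if it is locally $\omega$-Lipschitz and each $\xi(x)$ is orthogonal to all normals at $x$ of members of $\mathcal A$.

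The flow of an admissible field preserves every $A\in\mathcal A$. This is Bony's argument [B]. Along an orbit $\gamma$, let $r>0$ be the distance to $A$ and $y$ a nearest point. The upper right derivative of $r$ is at most
$$\langle\gamma-y,\xi(\gamma)-\xi(y)\rangle/r\le C\omega(r).$$
By the integral condition, $r$ stays zero if it starts at zero.

*Definition.* Let $T_x$ be the vector space of values at $x$ of admissible fields defined near $x$. A linear map $p:\mathbb R^d\to\mathbb R^k$ is *regular* at $x$ if $p(T_x)=\mathbb R^k$, and *singular* otherwise.

Admissible fields form a module over the locally $\omega$-Lipschitz functions. So $p$ is regular at $x$ exactly when there is a *frame* for $p$ near $x$, that is, a $d\times k$ matrix $W$ of admissible columns with $pW=I$. Then $W(p'W)^{-1}$ is a frame for each $p'$ near $p$. In particular, regularity is an open condition on $(x,p)$.

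## 3. Theorems 1 and 2 outside dimension four

The following theorem takes the place of triangulation. It is proved in Section 6.

**Theorem 4.** *Let $X\subset\mathbb R^d$ be locally closed and locally definable, of dimension $n$. Let finitely many closed locally definable subsets $A_i$ of $X$ be given, and finitely many linear maps $\pi_i$ on $\mathbb R^d$ that are injective on $X$. Then there are an Osgood modulus and closed subsets*
$$X=X_n\supset\dots\supset X_0\supset X_{-1}=\emptyset$$
*such that the following hold for the family $\mathcal A=\{A_i,X_j\}$.*

(1) *$\dim X_j\le j$.*

(2) *For $x\in X_j-X_{j-1}$ we have $\dim T_x=j$, and every $\pi_i$ is injective on $T_x$.*

(3) *For each $k$, the singular pairs form a closed subset of $X\times\operatorname{Hom}(\mathbb R^d,\mathbb R^k)$ that is locally definable in an expansion not defining $\mathbb Z$.*

For a surjective linear map $\pi$, let $L_\pi$ be the space of linear maps to $\mathbb R^k$ that factor through $\pi$.

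**Lemma 5.** *In Theorem 4, let $k\ge1$ and $L=\operatorname{Hom}(\mathbb R^d,\mathbb R^k)$.*

(i) *Let $p_0$ be regular at $x\in X$. Take $x$ as the origin and put $F=X\cap\ker p_0$. There is a homeomorphism germ*
$$\Phi:(F\times\mathbb R^k\times L,(x,0,p_0))\to(X\times L,(x,p_0))$$
*that turns $(y,p)\mapsto(p(y),p)$ into the projection to $\mathbb R^k\times L$. It respects the sets $X_j$, and $\Phi(x,0,p)=(x,p)$.*

(ii) *If $\pi$ is one of the $\pi_i$ and is surjective, the set of singular pairs in $X\times L_\pi$ has $\dim_H\le\dim L_\pi+k-1$.*

*Proof.* (i) Let $W$ be a frame for $p_0$, and put $W_p=W(pW)^{-1}$. Consider the fields
$$(W_p(y)e_i,0)\quad\text{and}\quad(-W_p(y)q(y),q),$$
where $q$ runs through a basis of $L$. They are admissible for the sets $X_j\times L$, and they lift the coordinate fields of $\mathbb R^k\times L$. Applying their flows in a fixed order to $F\times\{p_0\}$ defines $\Phi$. The reversed flows give its inverse. The last assertion holds because $q(x)=0$.

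(ii) Let $x\in X_j-X_{j-1}$. By (2), the restriction $L_\pi\to\operatorname{Hom}(T_x,\mathbb R^k)$ is onto. For $j\ge k$, the maps singular at $x$ therefore have codimension $j-k+1$. By (1) and Fact 2.7(i), the singular pairs over $X_j-X_{j-1}$ have dimension at most $\dim L_\pi+k-1$. The same bound is clear for $j<k$. The countable sum theorem, (3) and Fact 2.1 give the assertion. ∎

For $n\le3$, Theorem 1 is Fact 2.6(i). In the rest of this section, $n\ge5$ and $k=n-3$.

A *coframe* on an $n$-microbundle $\xi$ is a germ $P$, along the zero section, of a map from the total space to $\mathbb R^k$ that is the last projection in suitable local trivializations $B'\times\mathbb R^3\times\mathbb R^k$.

**Lemma 6.** *A coframe determines a class $\lambda(P)\in\operatorname{Lift}(\xi)$, compatibly with pullbacks. If $\xi$ is a vector bundle or a PL microbundle, and the above trivializations can be chosen linear or PL respectively, then $\lambda(P)$ is the class given by that structure.*

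*Proof.* The set $K=P^{-1}(0)$ is a 3-microbundle. By Fact 2.6(i) it has a unique class of lifts to $BPL_3$. Call an isomorphism $\theta:K\oplus\varepsilon^k\to\xi$ a *splitting* if it is the identity on $K$ and $P\theta$ is the projection to $\mathbb R^k$. We define $\lambda(P)$ by transporting the stabilized class of $K$ through a splitting.

Two splittings differ by a map $(y,t)\mapsto(g_t(y),t)$ with $g_0=\mathrm{id}$. They are isotopic through $(g_{st}(y),t)$, $0\le s\le1$. So the choice does not matter.

Splittings exist locally, and we patch them as follows. Let $\theta$ and $\theta'$ be splittings over open sets $B_1$ and $B_2$, with $\theta(y,t)=\theta'(g_t(y),t)$ over the intersection. Take a continuous function $\rho\ge0$ on the base with support in $B_1$, and let $c(t)$ be the point of $[-\rho,\rho]^k$ nearest to $t$. Then $\theta'(g_{c(t)}(y),t)$, extended by $\theta'$, is a splitting over $B_2$. It has the same germ as $\theta$ where $\rho>0$. Induction over a locally finite cover gives a global splitting.

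In the PL case, PL functions $\rho$ give a PL splitting. In the linear case there is a linear splitting. This proves the last assertion. ∎

Let $M\subset\mathbb R^m$ be a topological $n$-manifold and $L=\operatorname{Hom}(\mathbb R^m,\mathbb R^k)$. Let $G(M)\subset M\times L$ be the open set where $(y,p)\mapsto(p(y),p)$ is a topological submersion. Near each of its points there is an open embedding
$$(y,p)\mapsto(a(y,p),p(y),p)\in\mathbb R^3\times\mathbb R^k\times L.$$
Therefore $P(x,p;y)=p(y-x)$ is a coframe on the pullback of $\tau M$ to $G(M)$, with local fiber coordinates $(a(y,p)-a(x,p),\,p(y-x))$. Denote its class by $\lambda_M$.

We will use the following observation.

(∗) If a surjective linear map $\pi$ carries $M$ homeomorphically onto $M'$, and $(x,\ell\pi)\in G(M)$, then $(\pi x,\ell)\in G(M')$ and the two coframes correspond.

To see it, restrict the open embedding to $M\times L_\pi$.

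**Lemma 7.** *Let $\psi:U\to V\subset\mathbb R^n$ be a weakly tame chart of $M$. Let finitely many surjective linear maps $\pi$ on $\mathbb R^m$ be given, each injective on $M$, the identity among them. There is a closed set $S_\psi\subset U\times L$ such that:*

(i) *its complement in $U\times L$ lies in $G(M)$, and there $\lambda_M$ is the pullback of the class defined by the chart $\psi$;*

(ii) *$\dim_H(S_\psi\cap(U\times L_\pi))\le\dim L_\pi+k-1$ for each $\pi$.*

*Proof.* Apply Theorem 4 to $X=\operatorname{graph}\psi$, with the maps $\pi\circ\mathrm{pr}_1$ and $\mathrm{pr}_2$. Let $S_\psi$ be the set of $(u,p)$ such that $p\circ\mathrm{pr}_1$ is singular at $(u,\psi(u))$. Then (ii) follows from Lemma 5(ii).

On the space of all regular pairs $(x,p)$ of $X$, local frames and a partition of unity give a continuous family $W(x,p):\mathbb R^k\to T_x$ with $pW=I$. By (2), $\mathrm{pr}_2W$ is injective, so it has a continuous left inverse $\ell(x,p):\mathbb R^n\to\mathbb R^k$. Put
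$$p_s=(1-s)p+s\,\ell\circ\mathrm{pr}_2,\qquad0\le s\le1.$$
Since $p_sW=I$, each $p_s$ is regular at $x$.

By Lemma 5(i), the topological type of the germ of $X\cap(x+\ker p_s)$ at $x$ is locally constant in $s$. For $s=1$, the map $\mathrm{pr}_2$ identifies it with the germ of an affine 3-plane. So it is a 3-manifold germ for all $s$. Lemma 5(i) now shows that all regular pairs belong to $G(X)$.

Thus $(x,p)\mapsto(x,p_s)$ is a homotopy in $G(X)$ that fixes $x$. At $s=1$ the coframe is linear in the chart. Lemma 6 and (∗) give (i). ∎

**Lemma 8.** *Let $\xi$ be a microbundle over a manifold $B$, and let $Z\subset B$ be closed with $\dim Z\le\dim B-4$. Then $\operatorname{Lift}(\xi)\to\operatorname{Lift}(\xi|_{B-Z})$ is injective. A class on $B-Z$ extends over $B$ if $B$ is covered by open sets $U$ such that its restriction to $U-Z$ extends over $U$.*

*Proof.* Use coefficients $\mathbb Z/2$. For every open $U$ and $i\le3$, Alexander duality gives
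$$H_i(U,U-Z)\simeq\check H_c^{\dim B-i}(U\cap Z)=0.$$
So $H^3(B)\to H^3(B-Z)$ is injective, which is the first assertion.

By the same vanishing, the Mayer–Vietoris sequence and compactness of cycles, $H_4(B,B-Z)$ is generated by the groups $H_4(U,U-Z)$ of any open cover. The obstruction in $H^4(B,B-Z)$ vanishes on these groups, so it is zero. ∎

Say that $\lambda\in\operatorname{Lift}(\tau M)$ is *adapted* to $p\in L$ if there is a closed $Z\subset M$ with $\dim Z\le n-4$ such that $(M-Z)\times\{p\}\subset G(M)$ and $\lambda$ agrees with $\lambda_M$ there. By Lemma 8, at most one class is adapted to a given $p$.

**Proposition 9.** *Let $M$ be a weakly tame $n$-manifold, and let $\pi,\pi'$ be surjective linear maps that are injective on $M$. Then one class in $\operatorname{Lift}(\tau M)$ is adapted both to almost every $p\in L_\pi$ and to almost every $p'\in L_{\pi'}$.*

*Proof.* Apply Lemma 7 to each chart of a countable weakly tame atlas. Let $\beta:B\to M\times L$ be a continuous map from a manifold such that
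$$\dim\beta^{-1}(S_\psi)\le\dim B-4\quad\text{for all }\psi.\tag{∗∗}$$
We claim that $\beta^*\lambda_M$ extends from $\beta^{-1}(G(M))$ over $B$.

Let $Z$ be the complement of $\beta^{-1}(G(M))$. For a chart $\psi$ with domain $U$, put $B_\psi=\beta^{-1}(U\times L)$. Then $Z\cap B_\psi\subset\beta^{-1}(S_\psi)$, so $\dim Z\le\dim B-4$. On $B_\psi-\beta^{-1}(S_\psi)$, our class equals the class of the chart. By injectivity in Lemma 8, the equality holds on $B_\psi-Z$. So the class extends over each $B_\psi$, and hence over $B$.

By Lemma 7(ii) and Fact 2.7(iii), the map $x\mapsto(x,p)$ on $M$ satisfies (∗∗) for almost every $p\in L_\pi$. The same holds for almost every $p'\in L_{\pi'}$. Each such map has an adapted class.

Fix such $p$ and $p'$. For $q\in L$ put
$$p_s=(1-s)p+sp'+s(1-s)q\qquad(0\le s\le1),$$
and let $p_s=p$ for $s\le0$ and $p_s=p'$ for $s\ge1$. For $0<s<1$, the substitution $(s,q)\mapsto(s,p_s)$ is a diffeomorphism. Hence
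$$\dim_H\{(x,s,q):0<s<1,\ (x,p_s)\in S_\psi\}\le\dim L+k.$$
Since $k=\dim(M\times\mathbb R)-4$, the map $(x,s)\mapsto(x,p_s)$ satisfies (∗∗) for almost every $q$.

We obtain a class over $M\times\mathbb R$. Its restrictions to $s=0$ and $s=1$ are equal by homotopy invariance, and they are adapted to $p$ and $p'$ respectively. This holds for all the chosen pairs $(p,p')$, so the class is independent of the pair. ∎

*Proof of Theorem 1 for $n\ge5$ under Theorem 4.* Let $\lambda(M)$ be the class adapted to almost every $p\in L$. By Fact 2.5 it defines a PL structure, up to isotopy. This is the *canonical* structure.

If $M$ is a PL manifold, this is its given structure. Indeed, fix a triangulation. Almost every $p$ has rank $k$ on every simplex of dimension at least $k$. Near an interior point of such a simplex, $M$ is invariant under translations along the simplex. So $p$ is a PL submersion outside the $(n-4)$-skeleton, and Lemma 6 applies.

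Next let $h:M\to M'$ be a homeomorphism of weakly tame manifolds whose graph is also a weakly tame manifold. Apply Proposition 9 to the graph and its two projections. By (∗), the resulting class corresponds to both $\lambda(M)$ and $\lambda(M')$. Thus $h^*\lambda(M')=\lambda(M)$, and $h$ is isotopic to a PL homeomorphism by Fact 2.5.

If $h$ is weakly tame and $M'$ is a PL manifold, then small PL charts of $M'$ give weakly tame charts of the graph. This proves the theorem. ∎

*Proof of Theorem 2 under Theorem 4.* The graph of a definable homeomorphism between definable manifolds is a definable manifold. So the preceding proof shows that (a) implies (b), (c) and the last assertion.

If $\mathfrak R$ defines $\mathbb Z$, it defines all Borel sets ([Ke], 37.6), and hence all manifolds, charts and homeomorphisms. For each $n\ge5$ there are a compact $n$-manifold without a PL structure and two homeomorphic compact PL $n$-manifolds that are not PL homeomorphic [K-S]. So (b) and (c) both fail. ∎

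## 4. Theorems 1 and 3 in dimension four

Lifts do not classify PL structures in dimension four, so we work with the submersions themselves. For a topological submersion $P:E\to\mathbb R^b$, a *$P$-structure* is a PL structure on $E$ that makes $P$ a PL submersion. On a noncompact space, closeness of maps is measured by an arbitrary positive continuous function.

**Lemma 10.** *Suppose that $P$ has 3-dimensional fibers.*

(i) *A $P$-structure given near a closed set $C$ agrees near $C$ with a $P$-structure on $E$.*

(ii) *If $b=1$, any two $P$-structures $\Sigma,\Sigma'$ are related by a PL homeomorphism arbitrarily close to the identity.*

*Proof.* (i) Let the structure be given on an open set $G\supset C$. By induction over a locally finite cover, it suffices to extend it near $C\cup D$, where $D$ is a compact set in a product chart, shrinking $G$ only inside that chart.

In the chart, choose a relatively compact open 3-ball $F$ and a compact cube $J\subset\mathbb R^b$ with $D\subset F\times\operatorname{Int}J$. For a simplex $\sigma$ of a triangulation of $J$, put
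$$O_\sigma=\{y\in F:\{y\}\times\sigma\subset G\}.$$
These sets are open, and $O_\sigma\subset O_{\sigma'}$ when $\sigma'$ is a face of $\sigma$. If the triangulation is fine enough, then $C\cap(F\times\sigma)\subset O_\sigma\times\sigma$ for all $\sigma$.

By Fact 2.6(ii), $\mathcal S(F)\to\mathcal S(O_\sigma)$ is a trivial Kan fibration. So, by induction on $\dim\sigma$, we can extend the structure already built on $F\times\partial\sigma$, together with the given one on $O_\sigma\times\sigma$, over $F\times\sigma$. The result is a PL bundle over each simplex, and hence over $J$. It agrees with the given structure near $C\cap(F\times\operatorname{Int}J)$. The two structures therefore define one near $C\cup D$.

(ii) Take a fine handle decomposition of $(E,\Sigma)$. Let $D_i$ be the union of its $i$-handles, $0\le i\le4$. For each $i$, choose a locally finite family of small, disjoint, relatively compact open neighborhoods $O$ of the $i$-handles.

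Start with $\Sigma_{-1}=\Sigma$. By (i), choose a $P$-structure $\Sigma_i$ that equals $\Sigma'$ near $D_0\cup\dots\cup D_i$ and equals $\Sigma_{i-1}$ near the complement of the sets $O$. Then $\Sigma_4=\Sigma'$.

In each $O$, the structures $\Sigma_{i-1}$ and $\Sigma_i$ agree outside a compact subset of the interior of some compact PL 4-manifold $Q\subset O$ with boundary. Apply (i) to $P\times\mathrm{id}:O\times\mathbb R\to\mathbb R^2$. We obtain a PL structure on $Q\times[0,1]$ that joins $\Sigma_{i-1}$ to $\Sigma_i$, is a product near $\partial Q\times[0,1]$, and submerses onto $[0,1]$.

By Fact 2.6(iii), this is a trivial PL bundle. After a correction in a collar, a trivialization gives a PL homeomorphism $(Q,\Sigma_{i-1})\to(Q,\Sigma_i)$ that fixes $\partial Q$. Extend these maps by the identity and compose the five resulting homeomorphisms. The composite is small when the sets $O$ are small. ∎

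The next lemma is a variant of Wilson's smoothing of Lyapunov functions [W]. A related method appears in [Fa-P].

**Lemma 11.** *Let $Y\subset\mathbb R^m$ be locally closed, and let $\eta:Y\to\mathbb R^m$ and $f:Y\to\mathbb R$ be continuous. Suppose that $(f\circ\gamma)'=1$ for every $C^1$ curve $\gamma$ in $Y$ with $\gamma'=\eta(\gamma)$. Then there is a smooth function $g$ near $Y$, arbitrarily close to $f$ on $Y$, with $dg(\eta)>0$ on $Y$.*

*Proof.* Extend $f$ and $\eta$ continuously to an open set in which $Y$ is closed. Let $K$ be a closed ball in that set. For a Lipschitz path $\gamma:[0,T]\to K$ put
$$e(\gamma)=\int_0^T\bigl(|\gamma'-\eta(\gamma)|+\operatorname{dist}(\gamma,Y)\bigr).$$
Fix $\tau>0$. There is $\beta>0$ such that $T\le\tau$ and $e(\gamma)<\beta$ imply
$$|f(\gamma(T))-f(\gamma(0))-T|\le\tau/4.$$
Otherwise the Arzelà–Ascoli theorem would give an integral curve in $Y$ that violates the hypothesis.

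Choose $\Lambda$ with $\Lambda\beta\ge\tau+\operatorname{osc}_Kf$, and put
$$u(x)=\sup\{f(\gamma(0))+\tfrac34T-\Lambda e(\gamma):T\ge0,\ \gamma(T)=x\}.$$
Cut a path into pieces of duration $\tau$ and one shorter piece. The quantity $f(\text{start})-f(\text{end})+\frac34(\text{duration})-\Lambda e$ is at most $0$ on each full piece, and at most $\tau/4$ on the shorter one. Hence $f\le u\le f+\tau/4$.

Appending a rapidly traversed segment to a path shows that $u$ is $\Lambda$-Lipschitz. Appending $s\mapsto x+s\eta(x)$ shows that
$$du(\eta)\ge\tfrac34-\Lambda\operatorname{dist}(\cdot,Y)$$
almost everywhere. So a sufficiently fine mollification $g_K$ of $u$ satisfies $|g_K-f|\le\tau$ and $dg_K(\eta)\ge\frac12$ on any prescribed compact subset of $Y\cap\operatorname{Int}K$.

Fix a smooth partition of unity $\rho_i$ subordinate to such balls $K_i$, and put $g=\sum\rho_ig_{K_i}$. Then
$$dg(\eta)=\sum\rho_i\,dg_{K_i}(\eta)+\sum(g_{K_i}-f)\,d\rho_i(\eta).$$
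Taking the numbers $\tau_i$ small proves the lemma. ∎

**Lemma 12.** *Let $h$ be a locally definable homeomorphism from $M\subset\mathbb R^m$ onto a PL 4-manifold $N$. For almost every linear $p:\mathbb R^m\to\mathbb R$ there are a closed set $Z\subset M$ with $\dim_HZ\le0$ and a homeomorphism $h':M\to N$ that induces a $p$-structure on $M-Z$.*

*Proof.* Triangulate $N$. Apply Theorem 4 to $X=\operatorname{graph}h$, its two projections, and the preimages of the skeleta of $N$. Write $\pi$ for the projection to the ambient space of $N$.

By Lemma 5(ii) and Fact 2.7(iii), for almost every $p$ the singular set of $p\circ\mathrm{pr}_1$ has $\dim_H\le0$. Let $Z$ be its image in $M$. Off the singular set, a partition of unity gives an admissible field $\xi$ with $p\,\mathrm{pr}_1\xi=1$.

Transport the flow of $\xi$ to a local flow $\varphi$ on $Y=N-h(Z)$. Its velocity $\eta$ is the image of $\xi$ under $\pi$. It is continuous, and it is tangent to the open simplices because $\varphi$ preserves the skeleta. The function $f=p\circ h^{-1}$ satisfies $f\circ\varphi_s=f+s$.

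*Every integral curve $\gamma$ of $\eta$ in $Y$ is an orbit of $\varphi$.* Let $\tilde\gamma$ be its continuous lift to $X$. Let $j$ be maximal such that $\tilde\gamma$ meets $X_j-X_{j-1}$, say at $x$. Then $j\ge1$, since $X_0$ is singular. Choose a linear map $q$ to $\mathbb R^j$ such that $q\pi$ is an isomorphism on $T_x$, and a frame $W$ for $q\pi$.

By Lemma 5(i), near $x$ the set $X_j$ is a product $F\times(\text{cube})$ over $\mathbb R^j$. Here $\dim F=0$ by Fact 2.7(ii). So $\tilde\gamma$ locally lies in one slice, which is the image of a continuous section $\sigma$ of $q\pi$. The flows of the columns of $W$ preserve this slice. Hence $\partial\sigma/\partial t_i=W(\sigma)e_i$, and $\sigma$ is $C^1$.

It follows that $\tilde\gamma=\sigma\circ q\circ\gamma$ is $C^1$, with velocity in $T_{\tilde\gamma}$. Since $\pi$ is injective on this space, $\tilde\gamma'=\xi(\tilde\gamma)$. This holds on the open set of times at which $\tilde\gamma\notin X_{j-1}$. An orbit of $\xi$ cannot enter or leave $X_{j-1}$, so this set contains all times. The assertion follows.

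Now Lemma 11 gives a smooth $g$. By secant approximation ([Mu], §9), replace it by a nearby function $\hat g$ that is linear on the simplices of a triangulation of $Y$ refining that of $N$. We can keep $d\hat g_\sigma(\eta(x))>0$ for every new 4-simplex $\sigma$ and every $x\in\sigma$.

Near $x$, the polyhedron $Y$ is invariant under translation along $\eta(x)$, and $\hat g$ increases strictly in that direction. So $\hat g$ is a PL submersion. Being locally Lipschitz, it also has positive right derivative along the orbits of $\varphi$.

If $\hat g$ is close enough to $f$, then
$$\theta(x)=\varphi_{\hat g(x)-f(x)}(x)$$
is defined on $Y$, is proper, and is as close to the identity as we wish. We have $f\circ\theta=\hat g$. The map $\theta$ preserves orbits and $\hat g$ is injective on each orbit, so $\theta$ is injective. It is open by invariance of domain, closed by properness, and preserves components. Thus it is a homeomorphism of $Y$. When it is small enough, it extends by the identity over $h(Z)$. Put $h'=\theta^{-1}\circ h$. ∎

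*Proof of Theorem 1 for $n=4$ under Theorem 4.* Take a countable locally finite family of compact sets $K_\alpha$ whose interiors cover $M$, each contained in the domain $U_\alpha$ of a weakly tame chart. Choose one $p$ for which Lemma 12 holds in all these charts. Then each $U_\alpha$ has a PL structure $\Sigma_\alpha$ that is a $p$-structure off a closed set $Z_\alpha$ of dimension at most zero.

The set $Z=\bigcup(Z_\alpha\cap K_\alpha)$ is closed and has dimension at most zero. The function $p$ is a topological submersion on $M-Z$.

Split $Z$ into disjoint compact, relatively open pieces, each in some $\operatorname{Int}K_\alpha$. Choose a discrete family of open neighborhoods $O_\nu\subset\operatorname{Int}K_\alpha$ of the pieces, and compact neighborhoods $C_\nu\subset O_\nu$. Give $O_\nu$ the structure $\Sigma_\alpha$. It is a $p$-structure on $O_\nu-Z$.

By Lemma 10(i), some $p$-structure on $M-Z$ agrees with these structures near $\bigcup C_\nu-Z$. Together with the structures on the sets $\operatorname{Int}C_\nu$, it gives a PL structure on $M$. ∎

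*Proof of Theorem 3 under Theorem 4.* Let $h:N_1\to N_2$ be a locally definable homeomorphism. Apply Lemma 12, with $p$ nonconstant on the edges of a triangulation of $N_1$, and add the vertices to $Z$. Then $N_1-Z$ has two $p$-structures, the given one and the one induced by $h'$. A sufficiently small homeomorphism from Lemma 10(ii) extends by the identity over $Z$. We obtain a homeomorphism $H:N_1\to N_2$ that is PL off $Z$.

Since $\dim_HZ\le0$, almost every hyperplane parallel to a coordinate hyperplane of a PL chart misses $Z$. Split $Z$ into compact pieces as above. Cover each piece by the cubes of a fine grid whose walls miss $Z$, and shrink the cubes slightly. This gives a discrete family of PL balls $B_\nu$ whose interiors cover $Z$, with each $H(B_\nu)$ inside a PL chart.

The map $H$ is PL near $\partial B_\nu$. So $H(B_\nu)$ embeds in $S^4$ as a compact PL submanifold bounded by a 3-sphere. Capping off both sides gives $S_\nu\#S'_\nu\cong S^4$. Therefore $N_2$ is obtained from $N_1$ by connected sums with the invertible spheres $S_\nu$ at the balls $B_\nu$. In the compact case there are finitely many, which proves "only if" in (i).

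In the noncompact case, join the balls to infinity by a locally finite family of disjoint proper PL rays, each missing the other balls. Regular neighborhoods give a discrete family of closed half-spaces $D^3\times[0,\infty)$, one around each ball. We use Mazur's infinite sum [Ma]. Insert summands $S_\nu,S'_\nu,S_\nu,\dots$ in the successive blocks $D^3\times[i,i+1]$. Grouping them in pairs gives the half-space. Grouping them in pairs after the first gives its connected sum with $S_\nu$. Both identifications can be made the identity on the boundary, by coning in each pair of blocks. This proves (ii).

Finally, let $S\#S'\cong S^4$. Embed the complement $\Delta$ of an open PL ball in $S$ into the interior of $B=[-1,1]^4$, with $0\in\operatorname{Int}\Delta$. Choose $c=2^{-l}$ with $cB\subset\operatorname{Int}\Delta$. Then
$$\Delta-\operatorname{Int}c\Delta=(\Delta-\operatorname{Int}cB)\cup c(B-\operatorname{Int}\Delta)$$
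is a twice punctured $S\#S'$, hence is $S^3\times[0,1]$. Orientation-preserving PL homeomorphisms of $S^3$ are PL isotopic. So there is a PL homeomorphism
$$F:B-\operatorname{Int}cB\to\Delta-\operatorname{Int}c\Delta$$
with $F(cx)=cF(x)$ for $x\in\partial B$. The rules $F(c^jx)=c^jF(x)$ and $F(0)=0$ extend it to a homeomorphism $B\to\Delta$. This is definable in $(\mathbb R,+,\cdot,2^{\mathbb Z})$, which does not define $\mathbb Z$ [D]. It gives a weakly tame homeomorphism $N_1\to N_1\#S$ for compact $N_1$. ∎

## 5. Lemmas for Theorem 4

The local definability assumed in Theorem 4 is witnessed by countably many compact definable sets. By Fact 2.3 we may therefore assume that $\mathfrak R$ defines the range of a sequence
$$1=u_0<u_1<u_2<\dots\to\infty.$$

**Lemma 13.** *Let $Q$ be a definable open set. Let $A\subset Q\times\mathbb R^a$ be definable, bounded and relatively closed, with nonempty fibers. Then the lexicographic maximum of the fiber is a $C^2$ map on a dense open definable subset of $Q$.*

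*Proof.* The maximum of the first coordinate is upper semicontinuous. So its set of discontinuities is meager. That set is the projection of the locally closed definable set of pairs $(z,r)$ such that $r>0$ and the oscillation at $z$ is at least $r$. By Fact 2.1 it is nowhere dense.

Off its closure, the part of $A$ where the first coordinate is maximal is again relatively closed. Repeat with the other coordinates, and then apply Fact 2.2. ∎

Let $B\subset\mathbb R^k$ be an open ball, and let $Q=B\times(0,1)$, with coordinates $z=(t,\epsilon)$. Call a subset of $Q$ *large* if there is a closed nowhere dense definable set $Y\subset\mathbb R^{k+1}$ with the following property: for every $c>0$, the subset contains all $z\in Q$ with $\operatorname{dist}(z,Y)\ge c\epsilon$ and $\epsilon$ sufficiently small, depending on $c$. We say that $Y$ is a *witness*, and we always include $\partial Q$ in it.

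Dense open definable sets are large, and so are finite intersections of large sets. Since a witness is porous, **a large set contains points with arbitrarily small $\epsilon$.**

**Lemma 14.** *There is a definable Osgood modulus $\omega$ with the following property. For every such $Q$ and every bounded definable $C^2$ function $g$ on a dense open subset of $Q$,*
$$|\partial g/\partial t_i|\le\epsilon^{-3}\omega(|g|)\qquad(1\le i\le k)$$
*on a large set.*

*Proof.* Fix $i$ and write $\partial=\partial/\partial t_i$. We first show, assuming only that $g$ is $C^1$, that
$$|\partial g|\le\epsilon^{-2}\quad\text{on a large set.}\tag{†}$$
Let $Y$ be the union of the boundaries of the domain of $g$ and of the two open sets $\{\pm\partial g>\epsilon^{-2}\}$. Suppose that $\operatorname{dist}(z,Y)\ge c\epsilon$ and $|\partial g(z)|>\epsilon^{-2}$. Then this inequality persists, with the same sign, on $z+[0,c\epsilon)e_i$. So the oscillation of $g$ is at least $c/\epsilon$, which is impossible for small $\epsilon$.

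We now distinguish two cases, in the spirit of Miller's growth dichotomy [M1].

*Case 1: $\exp$ is not definable.* Put $\omega(r)=r$. Let $\mu=\partial g/g$ and
$$O=\{g\ne0,\ |\mu|>\epsilon^{-3}\}.$$
Outside a nowhere dense definable set, $g=0$ implies $\partial g=0$. So it suffices to show that $Q-O$ is large.

Apply (†) to the function equal to $\epsilon^{-3}/\mu$ on $O$ and to $0$ on $Q-\overline O$. Take a witness $Y$ that contains $\partial O$. If $Y$ is not a witness for $Q-O$, there are $c>0$ and points $z_\nu\in O$ with $\epsilon_\nu\to0$ and $\operatorname{dist}(z_\nu,Y)\ge c\epsilon_\nu$. For large $\nu$, the segment $z_\nu+[-c\epsilon_\nu/2,c\epsilon_\nu/2]e_i$ lies in $O$, and $|\partial(1/\mu)|\le\epsilon_\nu$ on it.

For $z\in O$ put
$$z(s)=z+se_i/\mu(z),\qquad E_z(s)=g(z(s))/g(z).$$
Fix $T>0$. For $|s|\le T$ and large $\nu$, the point $z_\nu(s)$ lies on the above segment, and
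$$|\mu(z_\nu)/\mu(z_\nu(s))-1|\le T\epsilon_\nu.$$
Thus $E_{z_\nu}(0)=1$, and $E'_{z_\nu}/E_{z_\nu}\to1$ uniformly on compact intervals.

Consequently $y=\exp s$ if and only if the following holds: for every $\delta>0$ there is $z\in O$ such that $E_z$ is defined on $[-|s|,|s|]$, satisfies $|E_z'-E_z|<\delta|E_z|$ there, and $|E_z(s)-y|<\delta$. This defines $\exp$, a contradiction.

*Case 2: $\exp$ is definable.* Put $\omega(0)=0$, $\omega(r)=r$ for $r\ge1/e$, and
$$\omega(r)=\min(u_{j+1}r,\ u_je^{-u_j})\quad\text{for }e^{-u_{j+1}}\le r\le e^{-u_j}.$$
This function is definable, continuous and nondecreasing. The ratio $\omega(r)/r$ is nonincreasing and at least $1$. Moreover
$$\int_0^1\frac{dr}{\omega(r)}\ge\sum_j\Bigl(1-\frac{u_j}{u_{j+1}}\Bigr)=\infty,$$
because $\prod_ju_j/u_{j+1}=0$.

Let $O$ be the open set where $e^{-u_{j+1}}<|g|<e^{-u_j}$ for some $j$. On $O$, the functions $-\log|g|/u_{j+1}$ and $e^{u_j}|g|$ are definable, $C^1$ and bounded by $1$. Extend them by $0$ on $Q-\overline O$ and apply (†). At the points of $O$ in a large set we get
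$$|\partial g|\le\epsilon^{-2}\min(u_{j+1}|g|,\ e^{-u_j})\le\epsilon^{-2}\omega(|g|).$$
On $\{|g|>1/e\}$, the required estimate follows from (†) for $g$. Off the closures of these two open sets, $g$ takes only countably many values, so $\partial g=0$. ∎

## 6. Proof of Theorem 4

Fix the modulus of Lemma 14. Let $\mathcal A$ be any finite family of closed locally definable subsets of an open set in $\mathbb R^d$. We first express regularity by a condition on finitely many points.

Let $K$ be a closed ball near which the members of $\mathcal A$ are definable, and let $r_0>0$ be small. Let $\mathcal N$ be the set of $(x,v)$ with $x\in K$ and $|v|\le r_0$ such that either $v=0$, or $x\in A$ and $\operatorname{dist}(x+v,A)=|v|$ for some $A\in\mathcal A$. This set is compact and definable. Its fiber at $x$ spans the same space as the normals at $x$.

A *configuration* is a family
$$\kappa=(x_i,v_{il}),\qquad1\le i\le2^{dk},\quad1\le l\le d,\qquad(x_i,v_{il})\in\mathcal N.$$
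For a linear $p:\mathbb R^d\to\mathbb R^k$, call $\kappa$ *$C$-solvable* if there are $d\times k$ matrices $W_i$ with
$$|W_i|\le C,\quad|W_i-W_j|\le C\omega(|x_i-x_j|),\quad pW_i=I,\quad v_{il}^{\top}W_i=0.$$

**Statement 15.** *The map $p$ is regular at $x\in\operatorname{Int}K$ if and only if there are $r,C>0$ such that every configuration with all $|x_i-x|<r$ is $C$-solvable. In particular, the set of singular pairs $(x,p)$ is closed and locally definable.*

*Proof.* If $W$ is a frame near $x$, take $W_i=W(x_i)$.

Conversely, for $y$ near $x$, let $F(y)$ be the set of matrices $W$ with $|W|\le C$ and $pW=I$ whose columns are orthogonal to all normals at $y$. It is compact and convex. At most $d$ normals span all the normals at $y$. So solvability shows that $F(y)\neq\emptyset$, and that the hypothesis of Fact 2.4 holds for the metric $\omega(|y-y'|)$. A Lipschitz selection is a frame. ∎

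**Statement 16.** *For each linear $p:\mathbb R^d\to\mathbb R^k$, the image under $p$ of its singular set has no interior.*

*Proof.* Suppose not. By Baire's theorem, there are a ball $K$ as above and an open ball $B\subset\mathbb R^k$ such that every $t\in B$ is the image of a singular point in $\operatorname{Int}K$.

Define the *defect*
$$D(\kappa,C)=\min_{|W_i|\le C}\Bigl(\sum_{i,j}\bigl(|W_i-W_j|-C\omega(|x_i-x_j|)\bigr)_++\sum_i|pW_i-I|+\sum_{i,l}|v_{il}^\top W_i|\Bigr).$$
It is continuous and definable. It is bounded, as one sees by taking all $W_i=0$. It vanishes exactly when $\kappa$ is $C$-solvable.

By Statement 15, for each $(t,\epsilon)\in Q=B\times(0,1)$ there is a configuration with
$$|p(x_i)-t|\le\epsilon^4\ \text{ for all }i,\qquad D(\kappa,\epsilon^{-7})>0.\tag{‡}$$
Apply Lemma 13 to the set of all $(t,\epsilon,D(\kappa,\epsilon^{-7}),\kappa)$ that satisfy the first condition. The defect is maximized first. So we obtain a definable $C^2$ family $\kappa(t,\epsilon)$ that satisfies both conditions on a dense open subset of $Q$.

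Remove the boundaries of the finitely many relatively closed sets $\{x_i\in A\}$, $A\in\mathcal A$. Let $V_i=\partial x_i/\partial t$. If $v_{il}$ is a normal of $A$ at $x_i$, then $x_i$ stays in $A$ for nearby parameters. The velocity of a curve in $A$ is orthogonal to the normals of $A$. Hence $v_{il}^\top V_i=0$.

Apply Lemma 14 to the coordinates of the bounded maps $x_i$, $x_i-x_j$ and $\epsilon^{-4}(p(x_i)-t)$. We find points with arbitrarily small $\epsilon$ at which
$$|V_i|\le C_0\epsilon^{-3},\qquad|V_i-V_j|\le C_0\epsilon^{-3}\omega(|x_i-x_j|),\qquad|pV_i-I|\le C_0\epsilon,$$
with $C_0$ independent of the point. Put $W_i=V_i(pV_i)^{-1}$. Then $pW_i=I$ and $v_{il}^\top W_i=0$. For another constant $C_1$,
$$|W_i|\le C_1\epsilon^{-3},\qquad|W_i-W_j|\le C_1\epsilon^{-6}\omega(|x_i-x_j|).$$
For small $\epsilon$, the configuration is therefore $\epsilon^{-7}$-solvable. This contradicts (‡). ∎

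*Proof of Theorem 4.* Choose an open set in which $X$ is closed, and include the identity among the $\pi_i$.

Suppose that closed locally definable sets $X_n\supset\dots\supset X_j$ have been constructed, with $j\ge1$ and $\dim X_j\le j$. Let $T^j_x$ be the spaces defined by these sets and the $A_i$. Put
$$Z_i=\{x\in X_j:\dim\pi_i(T_x^j)<j\},\qquad X_{j-1}=\bigcup_iZ_i.$$
A point of $X_j$ lies in $Z_i$ exactly when $q\pi_i$ is singular there for every coordinate projection $q$ to $\mathbb R^j$. By Statement 15, $Z_i$ is closed and locally definable. By Statement 16, none of the sets $q\pi_i(Z_i)$ has interior.

Each compact definable subset of $Z_i$ is homeomorphic to its image under $\pi_i$. By Fact 2.1, that image has dimension less than $j$. Hence $\dim X_{j-1}\le j-1$. This constructs the filtration and proves (1).

Near a point $x\in X_j-X_{j-1}$, the sets added later are empty. So for $j\ge1$ we have $T_x=T_x^j$ and $\dim\pi_i(T_x)\ge j$ for all $i$. The last inequality is trivial for $j=0$.

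If $\dim T_x>j$, some linear map $p$ to $\mathbb R^{j+1}$ is regular at $x$. The flows of a frame for $p$ preserve $X_j$, so $p(X_j)$ has interior. This contradicts $\dim_HX_j\le j$. Thus (2) holds.

Finally, (3) is Statement 15 for the full family. ∎
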